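\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\et}{\mathbf e_\theta}
\newcommand{\er}{\mathbf e_r}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Prandtl--Batchelor flows from the leading layer]
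{Prandtl--Batchelor flows on an annulus from the leading boundary layer alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei, Gao, Lin and Tao constructed forced steady Navier--Stokes flows on an annulus which, at viscosity $\e^2$, lie uniformly within $O(\e)$ of a rotating shear flow plus two Prandtl layers, and whose vorticity converges in the interior. We give a short, self-contained proof of their theorem. The approximate solution requires only the leading Prandtl layers and one Dirichlet problem, and the equations are linearized only at the shear flow. The rate $O(\e)$ comes from one test function that follows the approximate streamlines. The convergence of the vorticity comes from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

A bounded plane domain carries many steady Euler flows, and few of them are limits of steady viscous flows. Prandtl \cite{P} and Batchelor \cite{B} found the restriction by integrating the momentum equation around a closed streamline: in the absence of forces, the limiting vorticity is constant in each eddy. For a circular wall the constant is fixed by the boundary layer, through the Batchelor--Wood formula \cite{B,W}. Periodic boundary layers were constructed by Kim \cite{K} on a disk and by Drivas, Iyer and Nguyen \cite{DIN} on more general domains. Gui, Xie and Xu \cite{GXX} proved the selection principle without assuming that the streamlines are nested.

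Navier--Stokes solutions with this behavior were obtained by Fei, Gao, Lin and Tao, first on a disk \cite{FGLT1} and then on an annulus with a force \cite{FGLT2}. The proof in \cite{FGLT2} reaches a residual $O(\e^4)$ by solving three linearized Euler problems and, at each wall, three linearized Prandtl problems, linked by solvability conditions. It then combines energy and positivity estimates around the whole expansion with a Stokes estimate. Later work on related problems also relies on higher order expansions; see for example \cite{CWW,JT}. The purpose of this paper is to prove the main theorem of \cite{FGLT2} without them.

Fix $0<r_0<1$ and let $A=\{r_0<|x|<1\}$, with polar coordinates $(\theta,r)$. Consider
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bu^\e\cdot\nabla\bu^\e+\nabla p^\e-\e^2\Delta\bu^\e=\e^2\bF,\qquad \nabla\cdot\bu^\e=0&&\text{in }A,\\
&\bu^\e=\gamma_R(\theta)\,\et&&\text{on }r=R,\quad R\in\{r_0,1\},
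\end{aligned}
\right.
\end{equation}
where $\bu^\e=u^\e\et+v^\e\er$, $\bF=F_u\et+F_v\er$, and
\[
\gamma_1=\alpha+\eta f(\theta),\qquad \gamma_{r_0}=\beta+\eta g(\theta),\qquad \alpha,\beta>0 .
\]
A bar denotes the average in $\theta$, and $\tilde h=h-\bar h$. The limiting flow is $\bu_e=u_e(r)\et$, where
\begin{equation}\label{ue}
u_e''+\frac{u_e'}{r}-\frac{u_e}{r^2}=-\bar F_u,\qquad
u_e(R)=\Big(\,\overline{\gamma_R^2}\,\Big)^{1/2}\quad\text{for }R\in\{r_0,1\}.
\end{equation}
At the wall $r=R$ put $a=u_e(R)$ and $Y=(r-R)/\e$, so that $Y\le0$ if $R=1$ and $Y\ge0$ if $R=r_0$. The Prandtl equations for $(P,Q)=(P_R,Q_R)(\theta,Y)$, $2\pi$-periodic in $\theta$, are
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&(a+P)P_\theta+R\,(Q-Q|_{Y=0})P_Y=RP_{YY},\qquad P_\theta+RQ_Y=0,\\
&P|_{Y=0}=\gamma_R-a,\qquad (P,Q)\to0\ \text{ uniformly as }|Y|\to\infty .
\end{aligned}
\right.
\end{equation}
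In \cite{FGLT2}, $P_1$ and $P_{r_0}$ are called $u_p^{(0)}$ and $\hat u_p^{(0)}$. The following is Theorem~1.1 of that paper.

\begin{theorem}\label{main}
Let $f,g,\bF$ be smooth, with $\bar f=\bar g=0$, and suppose that $u_e\ge c_0>0$. There are $\e_0,\eta_0,C>0$, depending only on $c_0,r_0,\alpha,\beta,f,g,\bF$, such that the following holds for $0<\e<\e_0$ and $0<\eta<\eta_0$. At each wall, \eqref{prandtl} has exactly one classical solution with $a+P>0$. Problem \eqref{ns} has a smooth solution with
\begin{equation}\label{velocity}
\Big\|u^\e-u_e-P_1\Big(\theta,\frac{r-1}{\e}\Big)-P_{r_0}\Big(\theta,\frac{r-r_0}{\e}\Big)\Big\|_{L^\infty(A)}
+\|v^\e\|_{L^\infty(A)}\le C\e .
\end{equation}
The vorticities $\omega^\e=\curl\bu^\e$ and $\omega_e=\curl\bu_e$ satisfy
\begin{equation}\label{vorticity}
\lim_{\e\to0}\|\omega^\e-\omega_e\|_{L^\infty(\{r_1\le r\le r_2\})}=0\qquad\text{whenever }r_0<r_1<r_2<1 .
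\end{equation}
\end{theorem}

\begin{remark}
The profile $u_e$ depends on $\eta$. As in \cite{FGLT2}, its lower bound $c_0$ is a fixed number. Neither $\bF$ nor $\alpha-\beta$ is assumed to be small.
\end{remark}

\begin{remark}\label{regularity}
We use no result of \cite{FGLT1,FGLT2}. Apart from textbook linear analysis, we quote only the classical regularity theorem \cite[Chapter IX]{G}: on a smooth bounded plane domain, an $H^1$ weak solution of the steady Navier--Stokes equations with smooth force and boundary values is smooth up to the boundary and has a smooth pressure. It is applied at fixed $\e$, and no estimate is taken from it.
\end{remark}

We outline the proof and indicate where its ideas come from.

\smallskip
{\bf Step 1: A first order approximate solution.} To $\bu_e$ we add the two Prandtl layers, the linear Euler flow induced by their displacement, and an explicit boundary corrector. The residual is $O(\e^{3/2})$ in $L^2$. The Prandtl equations are solved in von Mises variables, as in \cite{K,FGLT2}. We start from the fixed point formulation of \cite{FGLT2} and replace its weighted energy estimates by an explicit kernel.

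\smallskip
{\bf Step 2: Linearization at the shear flow.} We invert only the linearization at $\bu_e$, one Fourier mode at a time, with the zero mode treated separately as in \cite{GM}. Each mode takes one application of the Lax--Milgram lemma. The multiplier and the identity \eqref{ground} are those of the positivity estimate in \cite{FGLT2}, an estimate of a kind introduced by Guo and Nguyen \cite{GN}. Hardy's inequality, used as in \cite{FGLT2}, makes the layers a perturbation of size $O(\eta)$. The quadratic term costs only $\e^{-1}$, so the residual $O(\e^{3/2})$ is small enough for a contraction. The non-radial part of the error is then $O(\e)$ in $L^\infty$.

\smallskip
{\bf Step 3: The mean flow.} Step 2 bounds the average of the error only by $O(\e^{1/2})$. To gain the missing factor, we take the Green function of the averaged equation and bend it so that it follows the approximate streamlines. The convective terms then almost cancel. This step, Proposition~\ref{mean}, is what replaces the higher order expansion. It is a quantitative form of the streamline integration of Prandtl and Batchelor. That argument is also used in integrated form in \cite{GXX}. Jia and Tao \cite{JT} use streamline-dependent tests and a Green kernel for the circulation inside a compactness argument, together with a high order expansion.

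\smallskip
{\bf Step 4: The vorticity.} Each interior point lies between two nearby circles on which $\omega^\e-\omega_e$ is uniformly small. We apply the maximum principle between them, in the manner of Gilbarg and Weinberger \cite{GW}. A function of the stream function absorbs the force.

\smallskip
Section 2 contains Step 1. Section 3 contains the linear and bilinear estimates. In Section 4 we solve the error equations, carry out Steps 3 and 4, and prove Theorem~\ref{main}.

\smallskip
{\bf Notation.} Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the data listed in Theorem~\ref{main}, and $\e,\eta$ are small in terms of these data. We write $\bw=w^\theta\et+w^r\er$ and $\bw^\perp=w^r\et-w^\theta\er$. Thus $\nabla^\perp\psi=\psi_r\et-r^{-1}\psi_\theta\er$ and $\curl\nabla^\perp\psi=\Delta\psi$. On vector fields, $\p_\theta$, $\p_r$, averages and Fourier expansions act on the polar components. With this convention,
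\begin{equation}\label{convection}
\bw\cdot\nabla\by=\frac{w^\theta}{r}\big(\p_\theta\by+\by^\perp\big)+w^r\p_r\by .
\end{equation}
The distance to the boundary is $d=\min(r-r_0,1-r)$.

\section{Construction of the approximate solution}

\subsection{The Prandtl equations and their solvability}

\begin{proposition}\label{layer}
For small $\eta$, \eqref{prandtl} has exactly one classical solution with $a+P>0$. For some $\sigma\in(0,\frac12]$ independent of $\eta$,
\begin{equation}\label{decay}
|\p_\theta^i\p_Y^jP|\lesssim\eta\, e^{-2\sigma|Y|},\qquad i+j\le8 .
\end{equation}
Moreover $Q=-\Phi_\theta/R$, where $\Phi=\Phi_R$ is the primitive of $P$ in $Y$ that vanishes at infinity.
\end{proposition}

\begin{proof}
By the symmetry $(Y,Q)\mapsto(-Y,-Q)$ we may assume $Y\ge0$. In terms of $T=\int_0^Y(a+P)\,dY'$, the momentum equation is $T_YT_{Y\theta}-T_\theta T_{YY}=RT_{YYY}$. Define $U(\theta,t)>0$ by $T_Y=U(\theta,T)$, and put $q=U^2-a^2$. Then $T_YT_{Y\theta}-T_\theta T_{YY}=UU_\theta$ and $T_{YYY}=\frac12Uq_{tt}$. So the problem becomes
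\begin{equation}\label{mises}
2U_\theta=Rq_{tt},\qquad q|_{t=0}=q^0:=\gamma_R^2-a^2,\qquad q\to0\ \text{ as }t\to\infty .
\end{equation}

{\it Uniqueness.} For two solutions, $q_1-q_2$ and $U_1-U_2$ have the same sign. Kato's inequality $|h|''\ge(\sgn h)h''$ gives $R\,\p_t^2|q_1-q_2|\ge2\p_\theta|U_1-U_2|$ in distributions. Hence $\int_0^{2\pi}|q_1-q_2|\,d\theta$ is convex in $t$. It vanishes at $0$ and at $\infty$, so it is zero.

{\it Existence.} Let $M(q)=(\sqrt{a^2+q}-a)^2$, whose power series starts with the quadratic term. Since $q-M(q)=2a(U-a)$, the equation in \eqref{mises} reads
\begin{equation}\label{heat}
aR\,q_{tt}=\p_\theta\big(q-M(q)\big).
\end{equation}
Let $\lambda_k^2=ik/(aR)$ with $\operatorname{Re}\lambda_k=|\lambda_k|/\sqrt2$. For the Fourier coefficients in $\theta$, we solve
\begin{equation}\label{kernel}
q_k(t)=q^0_ke^{-\lambda_kt}+\frac{\lambda_k}{2}\int_0^\infty\big(e^{-\lambda_k|t-\tau|}-e^{-\lambda_k(t+\tau)}\big)M(q)_k(\tau)\,d\tau .
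\end{equation}
The boundary condition in \eqref{ue} says that $q^0_0=0$, so for $k=0$ the right side vanishes. Let $\mu=\frac12\operatorname{Re}\lambda_1$, and let $\cA_n$ be the Banach algebra of real continuous functions with finite norm
\[
\sum_{k\in\mathbb Z}(1+|k|)^n\sup_{t\ge0}e^{\mu t}|q_k(t)| .
\]
The first term in \eqref{kernel} is $O(\eta)$ in $\cA_8$. The integral operator is bounded on $\cA_8$, because $|\lambda_k|\int_{\mathbb R}e^{-(\operatorname{Re}\lambda_k-\mu)|\tau|}d\tau\le4\sqrt2$ for $k\ne0$. The right side of \eqref{kernel} is therefore a contraction on a ball of radius $O(\eta)$ in $\cA_8$. Its fixed point solves \eqref{mises}.

By \eqref{heat}, $q_{tt}$ is $O(\eta)$ in $\cA_7$, and so is $q_t$ by interpolation on unit intervals. Differentiating \eqref{heat} in $t$ shows inductively that $\p_t^jq$ is $O(\eta)$ in $\cA_{8-j}$ for $j\le8$. Thus $U-a$ and its derivatives up to order $8$ are $O(\eta e^{-\mu t})$. Now define $T(\theta,Y)$ by $Y=\int_0^TU(\theta,t)^{-1}dt$. Then $T\ge aY/2$, and the derivatives of $T$ of orders $1,\dots,8$ are bounded. Hence $P=U(\theta,T)-a$ satisfies \eqref{decay}, and $(P,-\Phi_\theta/R)$ solves \eqref{prandtl}.
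\end{proof}

\subsection{The linearized Euler equation and its solvability}

Let $\psi_e(r)=\int_{r_0}^ru_e$. Since $u_e\ge c_0$, we can write $\omega_e=\Gamma(\psi_e)$, with $\Gamma$ extended to $\mathbb R$ so that $\|\Gamma\|_{C^3}\lesssim1$. Put
\[
V(r)=\Gamma'(\psi_e)=\frac{\omega_e'}{u_e}=\frac1{u_e}\Big(u_e''+\frac{u_e'}r-\frac{u_e}{r^2}\Big).
\]

\begin{lemma}\label{coercive}
If $\phi\in H^1_0(A;\mathbb C)$ has zero average in $\theta$, then
\[
\mathcal Q(\phi):=\int_A|\nabla\phi|^2+V|\phi|^2\gtrsim\|\nabla\phi\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Integration by parts in $r$ gives
\begin{equation}\label{ground}
\mathcal Q(\phi)=\int_Au_e^2\,\Big|\p_r\frac{\phi}{u_e}\Big|^2+\int_A\frac{|\phi_\theta|^2-|\phi|^2}{r^2}.
\end{equation}
The second integral is nonnegative by Wirtinger's inequality. The first controls $\|\phi\|_{L^2}^2$ by Poincar\'e's inequality in $r$. Finally, $\|\nabla\phi\|_{L^2}^2\le\mathcal Q(\phi)+\|V\|_{L^\infty}\|\phi\|_{L^2}^2$.
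\end{proof}

Consider the Dirichlet problem
\begin{equation}\label{euler}
\Delta\psi_1=V\psi_1\ \text{ in }A,\qquad\psi_1(\theta,R)=-\tilde\Phi_R(\theta,0)\quad\text{for }R\in\{r_0,1\}.
\end{equation}
The potential is radial and the data have zero average. So Lemma~\ref{coercive} and the Lax--Milgram lemma give a solution with zero average. By \eqref{decay} and elliptic regularity, $\|\psi_1\|_{C^6}\lesssim\|\psi_1\|_{H^8}\lesssim\eta$.

\subsection{The approximate solution}

The circle $r=(1+r_0)/2$ cuts $A$ into two parts. In each part, $R,a,Y,P,Q,\Phi$ refer to the adjacent wall, so that $|Y|=d/\e$. Let $\chi(r)$ be smooth, equal to $1$ near both walls and to $0$ near the middle circle. Set
\[
\psi^E=\psi_e+\e\psi_1,\qquad
\psi^P=\chi(r)\Big(\e\,\Phi(\theta,Y)-\e^2\,\p_r\psi_1(\theta,R)\,Ye^{-|Y|}\Big),\qquad
\psi^a=\psi^E+\psi^P,
\]
and let $\bu^E=\nabla^\perp\psi^E$, $\bu^P=\nabla^\perp\psi^P$ and $\bu^a=\nabla^\perp\psi^a=u^a\et+v^a\er$. On $r=R$, the function $\psi^a$ is constant by \eqref{euler}, and $\p_r\psi^a=a+P|_{Y=0}=\gamma_R$. Thus $\bu^a$ satisfies the boundary conditions in \eqref{ns} exactly.

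Let $E=e^{-\sigma d/\e}$. We shall often use that
\begin{equation}\label{weight}
\|d^{\,m}E\|_{L^p}\lesssim\e^{m+1/p},\qquad m=0,1,2,\quad p=1,2,\infty .
\end{equation}
From \eqref{decay} and $|1-\chi|\lesssim d$ we get, for $i+j\le4$,
\begin{align}
|\p_\theta^i(\e\p_r)^j(\psi^P-\e\Phi)|&\lesssim\eta\,\e^2E,\label{psiP}\\
|\p_\theta^i\p_r^j(\psi^a-\psi_e)|&\lesssim\eta\,(\e+\e^{1-j}E).\label{psia}
\end{align}
In particular $u^a\ge\frac34c_0$.

\begin{proposition}\label{residual}
For a suitable $p^a$, the residual $\bH=\bu^a\cdot\nabla\bu^a+\nabla p^a-\e^2(\Delta\bu^a+\bF)$ satisfies
\begin{equation}\label{H}
|\bH|+|\p_\theta\bH|\lesssim\e^2+\e E,\qquad\big|\overline{H^\theta}\big|\lesssim\e^3+\e E .
\end{equation}
Moreover,
\begin{equation}\label{defect}
|\Delta\psi^a-\Gamma(\psi^a)|\lesssim\e^2+\e^{-1}E .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $O(\cdot)$ bounds a term together with its first derivative in $\theta$.

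{\it The Euler part.} By \eqref{euler} and Taylor's formula,
\[
D:=\Delta\psi^E-\Gamma(\psi^E)=\Gamma(\psi_e)+\e\Gamma'(\psi_e)\psi_1-\Gamma(\psi_e+\e\psi_1)=O(\e^2).
\]
Since $|\psi^P|+|\Delta\psi^P|\lesssim\e^{-1}E$, this proves \eqref{defect}. Next, we have $\bu^E\cdot\nabla\bu^E=\frac12\nabla|\bu^E|^2-\Delta\psi^E\,\nabla\psi^E$, the field $\Gamma(\psi^E)\nabla\psi^E$ is a gradient, and $\Delta\bu_e=-\bar F_u\et$. Up to a gradient, therefore,
\[
\bu^E\cdot\nabla\bu^E-\e^2(\Delta\bu^E+\bF)=-D\,\nabla\psi^E-\e^2\big(\tilde F_u\et+F_v\er\big)+O(\e^3).
\]
The right side is $O(\e^2)$. Its angular component has average $O(\e^3)$, because $\p_\theta\psi^E=O(\e)$.

{\it The Prandtl part.} By \eqref{psiP},
\[
\p_\theta^i(\e\p_r)^j\bu^P=\p_\theta^i\p_Y^jP\,\et+O(\e E),\qquad i+j\le2 .
\]
By \eqref{psiP} and the boundary condition in \eqref{euler},
\[
\frac{u^a}{r}=\frac{a+P}{R}+O(\e+d),\qquad\frac{v^a}{\e}=Q-Q|_{Y=0}+O(\e+d).
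\]
Also $\bu^E=a\et+O(\e+d)$ and $\p_\theta\bu^E=O(\e)$. The profile $P$ and its derivatives are $O(E^2)$, and $(\e+d)E^2\lesssim\e E$. Using \eqref{convection}, we obtain
\begin{align*}
\bu^a\cdot\nabla\bu^P&=\Big(\frac{(a+P)P_\theta}{R}+(Q-Q|_{Y=0})P_Y\Big)\et-\frac{(a+P)P}{R}\,\er+O(\e E),\\
\bu^P\cdot\nabla\bu^E&=-\frac{aP}{R}\,\er+O(\e E),\\
-\e^2\Delta\bu^P&=-P_{YY}\,\et+O(\e E).
\end{align*}
In the sum, the displayed angular terms cancel by \eqref{prandtl}. Let $\Pi$ be the decaying primitive in $Y$ of $(2a+P)P/R$. The gradient of the pressure $\e\chi\Pi$ cancels the radial terms up to $O(\e E)$. Adding the two parts gives \eqref{H}.
\end{proof}

\section{Linear stability estimates for the error equations}

\subsection{Error equations}

Let $\cV$ be the space of divergence-free fields in $H_0^1(A)$. Define the symmetric bilinear map
\[
N(\bw,\by)=\bw\cdot\nabla\by+\by\cdot\nabla\bw+\frac2r\,\overline{w^\theta}\;\overline{y^\theta}\,\er .
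\]
The last term is a gradient. It removes the centrifugal force of the mean flow. With $\bb=\bu^a-\bu_e$, the field $\bu^\e=\bu^a+\bw$ is a weak solution of \eqref{ns} if $\bw\in\cV$ satisfies
\begin{equation}\label{error}
-\e^2\Delta\bw+N(\bu_e,\bw)+\nabla p=-\bH-N(\bb,\bw)-\tfrac12N(\bw,\bw).
\end{equation}
Equations of this form are understood by testing against $\cV$.

Write $|h|_*(r)=\|h(\cdot,r)\|_{H^1(\mathbb T)}$ and $\|h\|=\big\||h|_*\big\|_{L^2(r_0,1)}$. Recall that $H^1(\mathbb T)$ is an algebra embedded in $L^\infty$, and that $|\tilde h|_*\le|\p_\theta h|_*$. Let $\cX\subset\cV$ and $\cY\subset L^2(A)$ be the Banach spaces with norms
\[
\|\bw\|_\cX=\|\p_\theta\bw\|+\e\|\p_r\bw\|,\qquad
\|\bh\|_\cY=\|\bh\|+\e^{-1}\big\|\overline{h^\theta}\big\|_{H^{-1}(r_0,1)} .
\]
If $h$ vanishes on both walls, Hardy's inequality and integration in $r$ give $\|h/d\|+\sup_r|h|_*\lesssim\|\p_rh\|$ and $\sup_r|h|_*^2\le2\|h\|\,\|\p_rh\|$. For $\bw\in\cX$ we have $\p_r(rw^r)=-\p_\theta w^\theta$, and hence $\overline{w^r}=0$. It follows that
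\begin{equation}\label{hardy}
\begin{aligned}
\|w^r/d\|+\sup_r|w^r|_*&\lesssim\|\bw\|_\cX,\\
\|\bw/d\|+\sup_r|\bw|_*&\lesssim\e^{-1}\|\bw\|_\cX,\\
\sup_r|\tilde\bw|_*&\lesssim\e^{-1/2}\|\bw\|_\cX .
\end{aligned}
\end{equation}
Hardy's inequality also gives $\|h\|_{H^{-1}(r_0,1)}\lesssim\|d\,h\|_{L^2(r_0,1)}$. So \eqref{H} and \eqref{weight} imply
\begin{equation}\label{HY}
\|\bH\|_\cY\lesssim\e^{3/2}.
\end{equation}

\subsection{Linear stability estimate}

\begin{proposition}\label{linear}
For every $\bh\in\cY$, the equation $-\e^2\Delta\bw+N(\bu_e,\bw)+\nabla p=\bh$ has a unique solution $\bw=\mathcal S\bh\in\cX$, and $\|\mathcal S\bh\|_\cX\lesssim\|\bh\|_\cY$.
\end{proposition}

\begin{proof}
The Fourier modes in $\theta$ decouple. The zero mode is $w_0(r)\et$, and its equation is
\[
-\e^2\Big(w_0''+\frac{w_0'}r-\frac{w_0}{r^2}\Big)=\overline{h^\theta},\qquad w_0(r_0)=w_0(1)=0 .
\]
This problem is coercive, and testing with $rw_0$ gives $\e\|w_0'\|\lesssim\e^{-1}\|\overline{h^\theta}\|_{H^{-1}}$.

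For $k\ne0$, the $k$th modes of $\cV$ are the fields $\bw_k=\nabla^\perp\phi$, where $\phi$ belongs to the space $\mathcal H_k$ of functions in $H^2_0(A)$ of the form $\phi_k(r)e^{ik\theta}$. For such a field,
\[
\curl N(\bu_e,\bw_k)=\bu_e\cdot\nabla\Delta\phi+\bw_k\cdot\nabla\omega_e=ik\,\frac{u_e}{r}\,(\Delta\phi-V\phi).
\]
Test with $\nabla^\perp(r\zeta^*/u_e)$, where $\zeta\in\mathcal H_k$ and $\zeta^*$ is its complex conjugate. Multiplication by $r/u_e$ is an isomorphism of $\mathcal H_k$, so the equation for $\bw_k$ is equivalent to
\[
\mathcal B(\phi,\zeta):=ik\int_A\big(\nabla\phi\cdot\nabla\zeta^*+V\phi\,\zeta^*\big)+\e^2\int_A\Delta\phi\;\Delta\frac{r\zeta^*}{u_e}
=\int_A\bh_k\cdot\nabla^\perp\frac{r\zeta^*}{u_e}
\]
for all $\zeta\in\mathcal H_k$. Here $\bh_k$ is the $k$th mode of $\bh$. Uniformly in $k$,
\[
\mathcal B(\phi,\phi)=ik\,\mathcal Q(\phi)+\e^2\int_A\frac r{u_e}|\Delta\phi|^2+O\big(\e^2\|\Delta\phi\|_{L^2}\|\nabla\phi\|_{L^2}\big).
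\]
The first term is imaginary and the second is real. By Lemma~\ref{coercive} and Young's inequality, for small $\e$,
\[
|\mathcal B(\phi,\phi)|\gtrsim|k|\,\|\nabla\phi\|_{L^2}^2+\e^2\|\Delta\phi\|_{L^2}^2 .
\]
The complex Lax--Milgram lemma gives a unique solution, and
\[
|k|\,\|\bw_k\|_{L^2}^2+\e^2\|\nabla\bw_k\|_{L^2}^2\lesssim\|\bh_k\|_{L^2}\|\bw_k\|_{L^2}.
\]
Hence $|k|\,\|\bw_k\|_{L^2}+\e\|\p_r\bw_k\|_{L^2}\lesssim\|\bh_k\|_{L^2}$. It remains to square, multiply by $1+k^2$, and sum over $k$.
\end{proof}

\subsection{Bilinear estimates}

\begin{lemma}\label{bilinear}
For $\bw,\by\in\cX$,
\[
\|N(\bw,\by)\|_\cY\lesssim\e^{-1}\|\bw\|_\cX\|\by\|_\cX,\qquad\|N(\bb,\bw)\|_\cY\lesssim\eta\,\|\bw\|_\cX .
\]
\end{lemma}

\begin{proof}
Consider first any divergence-free fields $\bw,\by$ with $\overline{w^r}=\overline{y^r}=0$. This includes $\bb$. Then
\[
w^\theta\by^\perp+\overline{w^\theta}\;\overline{y^\theta}\,\er=w^\theta\,\tilde\by^\perp+\tilde w^\theta\,\bar\by^\perp .
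\]
Averaging \eqref{convection} and using the divergence condition gives
\begin{equation}\label{stress}
\overline{N(\bw,\by)^\theta}=\frac1{r^2}\,\p_r\Big(r^2\;\overline{w^r\tilde y^\theta+y^r\tilde w^\theta}\Big).
\end{equation}
These two identities and \eqref{convection} show that $\|N(\bw,\by)\|_\cY\lesssim m(\bw,\by)+m(\by,\bw)$, where
\[
m(\bw,\by)=\Big\|\,|\bw|_*|\p_\theta\by|_*+|w^r|_*\big(|\p_r\by|_*+\e^{-1}|\p_\theta\by|_*\big)\Big\|_{L^2(r_0,1)} .
\]
The first estimate now follows from the supremum bounds in \eqref{hardy}. For the second, \eqref{psia} and $dE\lesssim\e$ give
\[
|\bb|_*\lesssim\eta,\qquad|b^r|_*\lesssim\eta\e,\qquad|\p_\theta\bb|_*\lesssim\eta\e/d,\qquad|\p_r\bb|_*\lesssim\eta/d .
\]
The first two bounds give $m(\bb,\bw)\lesssim\eta\|\bw\|_\cX$. The last two and \eqref{hardy} give $m(\bw,\bb)\lesssim\eta\e\|\bw/d\|+\eta\|w^r/d\|\lesssim\eta\|\bw\|_\cX$.
\end{proof}

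\section{Existence and uniform estimates for the error equations}

\subsection{Existence}

\begin{proposition}\label{existence}
For small $\e$ and $\eta$, \eqref{error} has a solution with $\|\bw\|_\cX\lesssim\e^{3/2}$. In particular,
\begin{equation}\label{w}
\|\tilde\bw\|_{L^\infty}\lesssim\e,\qquad\|\curl\bw\|\lesssim\e^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal T\bw=-\mathcal S\big(\bH+N(\bb,\bw)+\frac12N(\bw,\bw)\big)$. By \eqref{HY}, Proposition~\ref{linear} and Lemma~\ref{bilinear}, there is a constant $C_1$ such that
\begin{align*}
\|\mathcal T\bw\|_\cX&\le C_1\big(\e^{3/2}+\eta\|\bw\|_\cX+\e^{-1}\|\bw\|_\cX^2\big),\\
\|\mathcal T\bw-\mathcal T\by\|_\cX&\le C_1\big(\eta+\e^{-1}\|\bw+\by\|_\cX\big)\|\bw-\by\|_\cX .
\end{align*}
If $C_1(\eta+4C_1\e^{1/2})\le\frac12$, then $\mathcal T$ is a contraction of the closed ball of radius $2C_1\e^{3/2}$. The bounds \eqref{w} follow from \eqref{hardy}.
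\end{proof}

From now on $\bw$ is this solution and $\bu^\e=\bu^a+\bw$. By Remark~\ref{regularity}, $\bu^\e$ is a smooth solution of \eqref{ns}.

\subsection{$L^\infty$ estimate for the mean flow}

\begin{proposition}\label{mean}
We have $\big|\overline{w^\theta}(s)\big|\lesssim\e$, uniformly for $s\in(r_0,1)$.
\end{proposition}

\begin{proof}
All constants below are independent of $s$.

{\bf Step 1:} {\it The test field.} Let $\kappa=(s^2-r_0^2)/(1-r_0^2)$ and
\[
G(r)=\frac1r\int_{r_0}^r\big(\mathbf 1_{\{t<s\}}-\kappa\big)\,t\,dt,\qquad\bz_0=G(r)\,\et=G(r)\nabla^\perp r .
\]
Then $G(r_0)=G(1)=0$, and $G'-\mathbf 1_{\{r<s\}}$ is bounded and Lipschitz. Since $\curl\bz_0=\mathbf 1_{\{r<s\}}-\kappa$ and $\bw$ vanishes on the walls, Stokes' theorem gives
\begin{equation}\label{green}
\int_A\curl\bw\,\curl\bz_0=2\pi s\,\overline{w^\theta}(s).
\end{equation}

We now replace $r$ by a function $\rho$ that is constant on the streamlines of $\bu^a$. The function $\psi^a$ is increasing in $r$ and constant on each wall. Let $\ell$ be the affine map that sends its two wall values to those of $\psi_e$, and set
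\[
\rho=\psi_e^{-1}\big(\ell(\psi^a)\big)\in[r_0,1],\qquad\bz=G(\rho)\nabla^\perp\rho .
\]
Then $\rho=r$ on the walls, $\bz\in\cV$, and $\bz$ is parallel to $\bu^a$. The coefficients of $\ell$ differ from those of the identity by $O(\e)$. So \eqref{psia} and the chain rule give
\begin{equation}\label{rho}
|\rho-r|+|\p_\theta\rho|\lesssim\e,\qquad|\nabla(\rho-r)|\lesssim\e+E,\qquad|\Delta(\rho-r)|\lesssim\e+\e^{-1}E .
\end{equation}
In particular $\rho$ is uniformly Lipschitz, and so $|G(\rho)|\lesssim d$. From $\curl\bz=G'(\rho)|\nabla\rho|^2+G(\rho)\Delta\rho$ we get
\[
|\curl(\bz-\bz_0)|\lesssim\e+(1+d/\e)E+\mathbf 1_{\{|r-s|\le C\e\}} .
\]
Likewise $|\bz-\bz_0|\lesssim\e+dE$. By \eqref{weight},
\begin{equation}\label{z}
\|\bz-\bz_0\|_{L^\infty}\lesssim\e,\qquad\|\curl(\bz-\bz_0)\|_{L^2}\lesssim\e^{1/2}.
\end{equation}

In view of \eqref{w}, \eqref{green} and \eqref{z}, it suffices to show that $\int_A\curl\bw\,\curl\bz=O(\e)$. Testing \eqref{error} with $\bz$ gives
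\begin{equation}\label{tested}
-\e^2\int_A\curl\bw\,\curl\bz=\int_AN(\bu^a,\bw)\cdot\bz+\int_A\bh\cdot\bz,\qquad\bh:=\bH+\tfrac12N(\bw,\bw).
\end{equation}
We show that both terms on the right are $O(\e^3)$.

{\bf Step 2:} {\it The convective term.} Up to a gradient,
\[
N(\bu^a,\bw)=(\curl\bw)\,(\bu^a)^\perp+\Delta\psi^a\,\bw^\perp .
\]
The first term is orthogonal to $\bz$ at every point, and $\bw^\perp\cdot\bz=G(\rho)\,\bw\cdot\nabla\rho$. Since $\psi^a$ is a function of $\rho$, the field $\Gamma(\psi^a)G(\rho)\nabla\rho$ is a gradient, and its integral against $\bw$ vanishes. Therefore
\[
\int_AN(\bu^a,\bw)\cdot\bz=\int_A\big(\Delta\psi^a-\Gamma(\psi^a)\big)\,G(\rho)\;\bw\cdot\nabla\rho .
\]
By \eqref{rho}, $|\bw\cdot\nabla\rho|\lesssim|w^r|+\e|\bw|$. Using \eqref{defect}, \eqref{weight} and \eqref{hardy}, we conclude that
\[
\Big|\int_AN(\bu^a,\bw)\cdot\bz\Big|\lesssim\big\|d^{\,2}(\e^2+\e^{-1}E)\big\|_{L^2}\big(\|w^r/d\|+\e\|\bw/d\|\big)\lesssim\e^{3/2}\|\bw\|_\cX\lesssim\e^3 .
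\]

{\bf Step 3:} {\it The residual and the quadratic term.} By \eqref{H} and Lemma~\ref{bilinear}, $\|\bh\|_{L^1}\lesssim\e^2+\e^{-1}\|\bw\|_\cX^2\lesssim\e^2$. So \eqref{z} gives $\int_A\bh\cdot(\bz-\bz_0)=O(\e^3)$. The field $\bz_0$ sees only $\overline{h^\theta}$. By \eqref{stress}, one integration by parts, and \eqref{H},
\[
\Big|\int_A\bh\cdot\bz_0\Big|\lesssim\big\|d\,(\e^3+\e E)\big\|_{L^1}+\|w^r\|\,\|\tilde w^\theta\|\lesssim\e^3+\|\bw\|_\cX^2\lesssim\e^3 .
\]
Thus the right side of \eqref{tested} is $O(\e^3)$, as required.
\end{proof}

Since $\overline{w^r}=0$, Proposition~\ref{mean}, \eqref{w} and \eqref{psia} yield
\begin{equation}\label{uniform}
\|\bw\|_{L^\infty}\lesssim\e,\qquad c_0/2\le u^\e\lesssim1,\qquad|v^\e|\lesssim\e .
\end{equation}

\subsection{Interior estimate for the vorticity}

\begin{proposition}\label{interior}
Let $\delta=\e^{1/3}$. Then $|\omega^\e-\omega_e|\lesssim\delta$ on $\{d\ge2\delta\}$.
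\end{proposition}

\begin{proof}
Fix $s$ with $d(s)\ge2\delta$. By \eqref{w} there are radii $s_1\in(s-\delta,s)$ and $s_2\in(s,s+\delta)$ at which $|\curl\bw|_*\lesssim(\e/\delta)^{1/2}=\delta$. On the ring $A'=\{s_1\le r\le s_2\}$ we have $d\ge\delta$, so \eqref{psia} gives $|\Delta\psi^a-\omega_e|\lesssim\e$ there. Hence
\[
|\omega^\e-\omega_e(s)|\lesssim\delta\quad\text{on }\p A' .
\]

Since $\bu^\e$ is tangent to the walls, $\bu^\e=\nabla^\perp\psi^\e$ for a single-valued $\psi^\e$. Choose a sign and set
\[
\varphi=\pm\psi^\e-\min_{A'}(\pm\psi^\e),\qquad W=\pm\big(\omega^\e-\omega_e(s)\big)+K\varphi^2,
\]
where $K=2c_0^{-2}(1+\|\curl\bF\|_{L^\infty})$. By \eqref{uniform}, $0\le\varphi\lesssim\delta$ on $A'$. The operator $L=\Delta-\e^{-2}\bu^\e\cdot\nabla$ satisfies $L\omega^\e=-\curl\bF$. Since $\bu^\e\cdot\nabla\varphi=0$,
\[
LW=\mp\curl\bF+2K|\bu^\e|^2\pm2K\varphi\,\omega^\e\ge1\pm2K\varphi\,\omega^\e .
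\]
At a point of $A'$ where $W>0$ we have $\pm\omega^\e\ge-|\omega_e(s)|-K\varphi^2\ge-C$, and so $LW\ge1-C\delta>0$. Thus $W$ has no positive maximum in the interior of $A'$. It follows that
\[
\pm\big(\omega^\e-\omega_e(s)\big)\le W\le\max_{\p A'}|W|\lesssim\delta\quad\text{on }A'.
\]
Taking $r=s$ and both signs proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement on the Prandtl equations is Proposition~\ref{layer}, and $\bu^\e=\bu^a+\bw$ is a smooth solution of \eqref{ns}. In the part of $A$ adjacent to the wall $r=R$, \eqref{psiP} gives $|u^a-u_e-P_R|\lesssim\e$. There the layer of the other wall is $O(e^{-\sigma(1-r_0)/\e})$ by \eqref{decay}. Together with \eqref{uniform}, this proves \eqref{velocity}. Finally, $\{r_1\le r\le r_2\}\subset\{d\ge2\e^{1/3}\}$ for small $\e$, so Proposition~\ref{interior} gives \eqref{vorticity}.
\end{proof}

\begin{thebibliography}{99}

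\bibitem{B} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, J. Fluid Mech. 1 (1956), 177--190.

\bibitem{CWW} R. M. Chen, D. Wang and W. Wang, Inviscid limit of steady Navier--Stokes equations with Navier friction boundary conditions in a periodic channel, arXiv:2611.31652.

\bibitem{DIN} T. D. Drivas, S. Iyer and T. T. Nguyen, The Feynman--Lagerstrom criterion for boundary layers, Arch. Ration. Mech. Anal. (2024); arXiv:2308.15447.

\bibitem{FGLT1} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on a disk, Comm. Math. Phys. (2023); arXiv:2111.03996.

\bibitem{FGLT2} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on an annulus, Adv. Math. (2024); arXiv:2111.07114.

\bibitem{G} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GM} D. G\'erard-Varet and Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier--Stokes equations, Arch. Ration. Mech. Anal. (2019); arXiv:1805.02928.

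\bibitem{GW} D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 381--404.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, A selection principle for 2D steady Euler flows via the vanishing viscosity limit, arXiv:2601.08647.

\bibitem{GN} Y. Guo and T. T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, Ann. PDE (2017); arXiv:1411.6984.

\bibitem{JT} Z. Jia and T. Tao, Prandtl--Batchelor flow in a periodic channel with counter-moving walls, arXiv:2611.34443.

\bibitem{K} S.-C. Kim, On Prandtl--Batchelor theory of a cylindrical eddy: existence and uniqueness, Z. Angew. Math. Phys. 51 (2000), 674--686.

\bibitem{P} L. Prandtl, \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung, Verhandlungen des III. Internationalen Mathematiker-Kongresses (Heidelberg, 1904), Teubner, 1905, 484--491.

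\bibitem{W} W. W. Wood, Boundary layers whose streamlines are closed, J. Fluid Mech. 2 (1957), 77--87.

\end{thebibliography}

\end{document}
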